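\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[The Payne--P\'olya--Weinberger problem in the small order limit]{The Payne--P\'olya--Weinberger problem for the fractional Laplacian in the small order limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

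\begin{abstract}
We prove that consecutive Dirichlet eigenvalues of the logarithmic Laplacian on a bounded open subset of $\R^N$ differ by less than $4/N$, and that this constant is optimal in every dimension and for every index. We also show that the optimal universal bound for the ratio of consecutive Dirichlet eigenvalues of $(-\Delta)^s$ is $1+\frac{4s}{N}+o(s)$ as $s\to0^+$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Eigenvalue inequalities which hold on all domains at once have been studied since the work of Payne, P\'olya and Weinberger \cite{PPW}. Their argument shows that the Dirichlet eigenvalues of $-\Delta$ on a bounded open subset of $\R^N$ satisfy $\lambda_{k+1}\le(1+\frac4N)\lambda_k$, and they raised the problem of finding the optimal constant, see the survey \cite{Ash}. For $k=1$, Ashbaugh and Benguria \cite{AB} proved that it is attained by balls. For general $k$, the planar case was settled only recently by Huang, Song, Zhou and Zou \cite{HSZZ}.

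Much less is known for the fractional Laplacian $(-\Delta)^s$, $s\in(0,1)$, whose spectral theory is reviewed in \cite{Frank}. For $s=\frac12$ and $N\ge2$, Harrell and Y{\i}ld{\i}r{\i}m Yolcu \cite{HY} bounded the ratio of consecutive eigenvalues by $\frac{N+1}{N-1}$. Universal inequalities for further fractional orders can be found in \cite{CZ,Zeng}. To our knowledge, the optimal constant has not been determined in this setting, not even asymptotically and not even for $k=1$.

The aim of this paper is to solve the problem in the small order limit. As $s\to0^+$, we have $(-\Delta)^s=\mathrm{id}+sL_\Delta+o(s)$ on test functions, where $L_\Delta$ is the logarithmic Laplacian of Chen and Weth \cite{CW}, with symbol $2\log|\xi|$. The corresponding expansion of Dirichlet eigenvalues was obtained in \cite{CW,FJW}. Temgoua and Weth \cite{TW} developed this approach for regional operators, which led them to the regional logarithmic Laplacian. Bounds for the eigenvalues of $L_\Delta$ in terms of the measure of the domain are given in \cite{LW,CV}. Since a dilation of the domain shifts all eigenvalues of $L_\Delta$ by the same amount, the Payne--P\'olya--Weinberger problem for this operator concerns differences instead of ratios.

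We need some notation. For a bounded open set $\Omega\subset\R^N$, $N\ge1$, we let
$$
0<\lambda^\Omega_{1,s}\le\lambda^\Omega_{2,s}\le\cdots\qquad\text{and}\qquad \mu^\Omega_1\le\mu^\Omega_2\le\cdots
$$
be the Dirichlet eigenvalues of $(-\Delta)^s$ and of $L_\Delta$, counted with multiplicity, see Section~\ref{sec:prelim}. By a \emph{perforated ball} we mean an open ball from which finitely many disjoint closed balls contained in it have been removed. Such a set has a smooth boundary, and it is connected if $N\ge2$. Our first main result gives the optimal constant for $L_\Delta$.

\begin{thm}\label{thm:log}
Let $N\ge1$ and $k\in\N$. Then
\begin{equation}\label{eq:gap}
\mu^\Omega_{k+1}-\mu^\Omega_k<\frac4N\qquad\text{for every bounded open set $\Omega\subset\R^N$.}
\end{equation}
Moreover, for every $\delta>0$ there is a perforated ball $\Omega\subset\R^N$ with $\mu^\Omega_{k+1}-\mu^\Omega_k>\frac4N-\delta$.
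\end{thm}

Our second main result concerns the optimal constants
$$
\Lambda_k(s):=\sup\Big\{\frac{\lambda^\Omega_{k+1,s}}{\lambda^\Omega_{k,s}}\::\:\Omega\subset\R^N\text{ bounded and open}\Big\}.
$$

\begin{thm}\label{thm:frac}
Let $N\ge1$. For $0<s<\min\{1,\frac N2\}$ and $k\in\N$ we have
\begin{equation}\label{eq:ratio}
\Lambda_1(s)\le\Lambda_k(s)\le\frac{N+2s}{N-2s}.
\end{equation}
Moreover,
\begin{equation}\label{eq:asymp}
\Lambda_k(s)=1+\frac{4s}{N}+o(s)\qquad\text{as $s\to0^+$, uniformly in $k\in\N$.}
\end{equation}
\end{thm}

The inequality \eqref{eq:gap} comes with a remainder term, which involves the $L^2$-normalized functions
\begin{equation}\label{eq:bubble}
b_{a,r}(x):=|S^N|^{-\frac12}\Big(\frac{2r}{r^2+|x-a|^2}\Big)^{\frac N2},\qquad a\in\R^N,\ r>0.
\end{equation}

\begin{thm}\label{thm:stab}
Let $\Omega\subset\R^N$ be a bounded open set, let $k\in\N$, and let $\Pi$ be the orthogonal projection in $L^2(\R^N)$ onto the span of orthonormal eigenfunctions associated with $\mu_1^\Omega,\dots,\mu_k^\Omega$. Then there exist $a\in\R^N$ and $r>0$ with
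\begin{equation}\label{eq:stab}
\mu^\Omega_{k+1}-\mu^\Omega_k\le\frac4N-\frac{8}{N(N+2)}\,\|b_{a,r}-\Pi b_{a,r}\|_{L^2(\R^N)}^2.
\end{equation}
\end{thm}

As a consequence, the optimal constant for the lowest gap cannot be approached by convex sets.

\begin{cor}\label{cor:convex}
The supremum of $\mu^\Omega_2-\mu^\Omega_1$ over all bounded open convex sets $\Omega\subset\R^N$ is strictly less than $\frac4N$.
\end{cor}

There are two main difficulties in the proof of Theorem~\ref{thm:log}. The first is the choice of trial functions. The classical choice, eigenfunctions multiplied by coordinates, formally leads to the constant $\frac4{N-2}$ for $N\ge3$ and to no bound for $N\le2$. Instead, we expand the conformal covariance of $(-\Delta)^s$ at $s=0$ and multiply by the coordinates of the sphere $S^N$. For $k=1$, this is in the spirit of Hersch \cite{Hersch} and El Soufi and Ilias \cite{EI}. To reach every $k$, we combine these coordinates into one unitary matrix and obtain the required orthogonality from a topological obstruction. This device is adapted from the work of Vafa and Witten \cite{VW} and Atiyah \cite{Atiyah} on Dirac operators.

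The second difficulty is optimality. The number $\frac4N$ is the lowest gap of the Schr\"odinger operator $L_\Delta+2\log(1+|x|^2)$ on $\R^N$, whereas Theorem~\ref{thm:log} allows no potential. We overcome this with the following result, in which $\mu_k^{D,V}$ denotes the $k$-th Dirichlet eigenvalue of $L_\Delta+V$ on $D$.

\begin{thm}\label{thm:holes}
Let $D\subset\R^N$ be an open ball, and let $V\in C(\overline D)$ be strictly positive. Then there are perforated balls $\Omega_\eps\subset D$ with $|D\setminus\Omega_\eps|\to0$ and
$$
\mu_k^{\Omega_\eps}\to\mu_k^{D,V}\qquad\text{as $\eps\to0^+$, for every $k\in\N$.}
$$
\end{thm}

Potentials created by small holes are familiar from Cioranescu and Murat \cite{CiMu} and, in the fractional case, from Caffarelli and Mellet \cite{CaMe}. At order zero the mechanism is different, and no capacitary problem has to be solved. The operator $L_\Delta$ is the sum of the regional logarithmic Laplacian and a killing term, and the regional part does not feel a set of small measure. On the other hand, the mass of the kernel $|z|^{-N}$ outside a small ball diverges logarithmically, which is the property behind the uniform estimates in \cite[Sections 4 and 5]{TW}. Because of it, holes with spacing $\eps$ and volume fraction of order $1/|\log\eps|$ change the killing term by an arbitrarily prescribed amount.

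We do not determine $\Lambda_k(s)$ for fixed $s>0$, and this remains open. The upper bound in \eqref{eq:ratio} is designed for small $s$; for $s=\frac12$ it reduces to the bound in \cite{HY}.

The paper is structured as follows. Section~\ref{sec:prelim} contains the functional setting and the small order expansions. In Section~\ref{sec:upper} we prove the upper bounds, including Theorem~\ref{thm:stab} and Corollary~\ref{cor:convex}. Section~\ref{sec:holes} is devoted to Theorem~\ref{thm:holes}. In Section~\ref{sec:optimal} we complete the proofs of Theorems~\ref{thm:log} and~\ref{thm:frac}.

\section{Preliminaries and small order expansions}\label{sec:prelim}

We write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle_2$ for the norm and the scalar product of $L^2(\R^N)$, and $\hat u$ for the unitary Fourier transform of $u$. Moreover, $B_r(x)$ is the open ball of radius $r$ centered at $x$, $B_r:=B_r(0)$, and $\chi_A$ is the characteristic function of a set $A$.

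Let $\Omega\subset\R^N$ be a bounded open set. For $s\in(0,1)$, we let $\cH^s(\Omega)$ be the space of all $u\in H^s(\R^N)$ which vanish a.e.\ outside $\Omega$. Similarly, $\cH^0(\Omega)$ is the Hilbert space of all $u\in L^2(\R^N)$ which vanish a.e.\ outside $\Omega$ and have finite squared norm $\int\log(2+|\xi|)|\hat u|^2d\xi$. On these spaces we consider the quadratic forms
$$
\cE_s(u):=\int_{\R^N}|\xi|^{2s}|\hat u|^2\,d\xi\qquad\text{and}\qquad
\cE_L(u):=\int_{\R^N}2\log|\xi|\,|\hat u|^2\,d\xi .
$$
For vector-valued functions, the forms are summed over the components.

Since $\|\hat u\|_\infty\le C\|u\|_2$ on $\cH^0(\Omega)$, the contribution of $\{|\xi|<1\}$ to $\cE_L$ is continuous in $L^2(\Omega)$. Hence $\cE_L$ is closed and bounded from below. All spaces $\cH^s(\Omega)$, $s\in[0,1)$, embed compactly into $L^2(\Omega)$, see \cite{CW} for $s=0$. For real-valued $V\in L^\infty(\Omega)$, the eigenvalues of $L_\Delta+V$ are thus given by
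\begin{equation}\label{eq:minmax}
\mu_k^{\Omega,V}=\inf_{\substack{F\subset\cH^0(\Omega)\\ \dim F=k}}\ \max_{\substack{u\in F\\ \|u\|_2=1}}\Big(\cE_L(u)+\int_\Omega V|u|^2dx\Big).
\end{equation}
We put $\mu_k^\Omega:=\mu_k^{\Omega,0}$, and $\lambda^\Omega_{k,s}$ is defined in the same way from $\cE_s$ and $\cH^s(\Omega)$. If $\Omega$ is Lipschitz, then $C_c^\infty(\Omega)$ is dense in $\cH^0(\Omega)$ by \cite[Theorem 3.1]{CW}. By scaling, $\mu_k^{r\Omega}=\mu_k^\Omega-2\log r$ for $r>0$.

It is shown in \cite{CW} that, for real-valued $u\in\cH^0(\Omega)$,
\begin{equation}\label{eq:integral}
\cE_L(u)=\frac{c_N}2\iint_{|x-y|\le1}\frac{(u(x)-u(y))^2}{|x-y|^N}\,dxdy-c_N\iint_{|x-y|>1}\frac{u(x)u(y)}{|x-y|^N}\,dxdy+\rho_N\|u\|_2^2,
\end{equation}
where $c_N=2/|S^{N-1}|$ and $\rho_N$ is a constant. From \eqref{eq:integral} and the Gagliardo formula for $\cE_s$, we see that multiplication by a bounded Lipschitz function is continuous on $\cH^s(\Omega)$ for $s\in[0,1)$. Rearranging \eqref{eq:integral} as in \cite{CW}, we also get
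\begin{equation}\label{eq:regional}
\cE_L(u)=\frac{c_N}2\int_\Omega\int_\Omega\frac{(u(x)-u(y))^2}{|x-y|^N}\,dxdy+\int_\Omega(h_\Omega+\rho_N)u^2\,dx
\end{equation}
with
$$
h_\Omega(x):=c_N\int_{B_1(x)\setminus\Omega}\frac{dy}{|x-y|^N}-c_N\int_{\Omega\setminus B_1(x)}\frac{dy}{|x-y|^N}.
$$
The double integral in \eqref{eq:regional} is the form of the regional logarithmic Laplacian studied in \cite{TW}. The function $h_\Omega$ is bounded from below and locally bounded in $\Omega$.

The following expansion is contained in \cite{FJW}. We include the short proof.

\begin{lemma}\label{lem:small}
If $\Omega$ is a bounded open Lipschitz set and $k\in\N$, then $\lambda^\Omega_{k,s}=1+s\mu_k^\Omega+o(s)$ as $s\to0^+$.
\end{lemma}

\begin{proof}
Since $|\xi|^{2s}\ge1+2s\log|\xi|$ and $\cH^s(\Omega)\subset\cH^0(\Omega)$, we have $\lambda^\Omega_{k,s}\ge1+s\mu_k^\Omega$. Conversely, $s^{-1}(\cE_s(u)-\|u\|_2^2)\to\cE_L(u)$ uniformly on the unit sphere of any $k$-dimensional subspace of $C_c^\infty(\Omega)$. By density and \eqref{eq:minmax}, we obtain $\limsup_{s\to0^+}s^{-1}(\lambda^\Omega_{k,s}-1)\le\mu_k^\Omega$.
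\end{proof}

Next we pass to the sphere $S^N\subset\R^{N+1}$. Let
$$
X(x):=\frac{(2x,\,1-|x|^2)}{1+|x|^2},\qquad J(x):=\frac2{1+|x|^2},\qquad W(x):=-2\log J(x).
$$
Thus $X:\R^N\to S^N$ is the inverse stereographic projection, and its Jacobian is $J^N$. For $u\in C_c^\infty(\R^N)$ and $s\ge0$, we define $u^{(s)}\in C^\infty(S^N)$ by
$$
u=J^{\frac N2-s}\,u^{(s)}\circ X,
$$
with $u^{(s)}=0$ at the south pole $X(\infty)$. The map $u\mapsto u^{(0)}$ preserves the $L^2$-norm. Let $P_\ell$ be the projection onto spherical harmonics of degree $\ell$, and let $\|\cdot\|$ be the norm of $L^2(S^N)$. The conformal covariance of the fractional Laplacian \cite{Lieb,Beckner93} states that, for $0<s<\frac N2$,
\begin{equation}\label{eq:conf-s}
\cE_s(u)=\sum_{\ell=0}^\infty m_s(\ell)\|P_\ell u^{(s)}\|^2\qquad\text{with}\quad m_s(\ell):=\frac{\Gamma(\ell+\frac N2+s)}{\Gamma(\ell+\frac N2-s)}.
\end{equation}
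Its first order term at $s=0$ is the following identity, which is known from the conformal logarithmic Sobolev inequality \cite{Beckner97,FKT}.

\begin{lemma}\label{lem:conf}
For $u\in C_c^\infty(\R^N)$ we have
\begin{equation}\label{eq:conf-L}
\cE_L(u)+\int_{\R^N}W|u|^2dx=\sum_{\ell=0}^\infty m_L(\ell)\|P_\ell u^{(0)}\|^2\qquad\text{with}\quad m_L(\ell):=2\frac{\Gamma'}{\Gamma}\Big(\ell+\frac N2\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $u^{(s)}=(J\circ X^{-1})^su^{(0)}$, and $u^{(0)}$ vanishes near the south pole. So $s\mapsto u^{(s)}$ is smooth with values in $C^\infty(S^N)$. Moreover, $m_s(\ell)$ and $\partial_sm_s(\ell)$ grow at most polynomially in $\ell$, uniformly for $s\in[0,\frac14]$. We may therefore differentiate \eqref{eq:conf-s} termwise at $s=0$. Since $m_0\equiv1$, $\partial_s|_{s=0}\,m_s=m_L$ and $\partial_s|_{s=0}\|u^{(s)}\|^2=2\int\log J\,|u|^2dx$, the claim follows.
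\end{proof}

By the functional equation of the Gamma function,
\begin{equation}\label{eq:steps}
m_L(\ell+1)-m_L(\ell)=\frac4{N+2\ell}\qquad\text{and}\qquad\frac{m_s(\ell+1)}{m_s(\ell)}=\frac{N+2\ell+2s}{N+2\ell-2s}.
\end{equation}

\section{Uniform bounds for consecutive eigenvalues}\label{sec:upper}

In this section we prove the upper bounds. We call Hermitian $M\times M$ matrices $\gamma_1,\dots,\gamma_n$ a \emph{Clifford system} if $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}I$ for all $i,j$. We then write $\gamma(z):=\sum_iz_i\gamma_i$ for $z\in\R^n$. Since $\gamma(z)^2=|z|^2I$, this matrix is unitary if $|z|=1$.

We first show that multiplication by $\gamma\circ X$ raises the energy by a controlled amount. The decomposition in the proof is the classical Fischer decomposition, see e.g.\ \cite{DSS}.

\begin{prop}\label{prop:energy}
Let $\gamma_1,\dots,\gamma_{N+1}$ be a Clifford system, let $a\in\R^N$, $r>0$, and put $\Phi(x):=\gamma\big(X(\frac{x-a}r)\big)$. Let $\Omega\subset\R^N$ be a bounded open set.
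\begin{itemize}
\item[(i)] For $u\in\cH^0(\Omega;\C^M)$ we have
$$
\cE_L(\Phi u)\le\cE_L(u)+\frac4{N+2}\|u\|_2^2+\frac8{N(N+2)}\Big|\int_{\R^N}u\,b_{a,r}\,dx\Big|^2.
$$
\item[(ii)] For $0<s<\min\{1,\frac N2\}$ and $u\in\cH^s(\Omega;\C^M)$ we have
$$
\cE_s(\Phi u)\le\frac{N+2s}{N-2s}\,\cE_s(u).
$$
\end{itemize}
\end{prop}

\begin{proof}
Both statements are invariant under translations and dilations, so we may take $a=0$ and $r=1$. By mollification and the continuity of $u\mapsto\Phi u$ on the spaces associated with a larger ball, we may also assume that $u\in C_c^\infty(\R^N;\C^M)$.

Let $\mathcal D:=\sum_i\gamma_i\partial_i$ on $\R^{N+1}$, so that $\mathcal D^2=\Delta$. Let $\cM_\ell$ be the space of $\C^M$-valued homogeneous polynomials $q$ of degree $\ell$ with $\mathcal Dq=0$. These polynomials are harmonic. The Clifford relations give
$$
\mathcal D(\gamma(z)q)+\gamma(z)\mathcal Dq=(N+1)q+2z\cdot\nabla q,
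$$
and therefore
\begin{equation}\label{eq:fischer}
\mathcal D(\gamma(z)q)=(N+1+2\ell)q\qquad\text{for $q\in\cM_\ell$.}
\end{equation}
In particular, $\gamma(z)q$ is harmonic and homogeneous of degree $\ell+1$. Conversely, let $p$ be a harmonic homogeneous polynomial of degree $\ell+1$. Then $q:=\mathcal Dp/(N+1+2\ell)$ belongs to $\cM_\ell$, and $p-\gamma(z)q\in\cM_{\ell+1}$ by \eqref{eq:fischer}. Hence the $\C^M$-valued spherical harmonics of degree $\ell+1$ form the space $\cM_{\ell+1}+\gamma\cM_\ell$. This sum is orthogonal in $L^2(S^N)$. Indeed, if $p\in\cM_{\ell+1}$ and $q\in\cM_\ell$, then $\langle p,\gamma q\rangle=\langle\gamma p,q\rangle=0$, because $\gamma p$ and $q$ are spherical harmonics of degrees $\ell+2$ and $\ell$.

Consequently, every $v\in C^\infty(S^N;\C^M)$ has an orthogonal decomposition
$$
v=\sum_{\ell=0}^\infty(p_\ell+\gamma q_\ell)\quad\text{with $p_\ell,q_\ell\in\cM_\ell$,}\qquad\text{and then}\qquad\gamma v=\sum_{\ell=0}^\infty(\gamma p_\ell+q_\ell).
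$$
For every sequence $m$ of polynomial growth, we thus have
\begin{align}
\sum_\ell m(\ell)\|P_\ell v\|^2&=\sum_\ell\big(m(\ell)\|p_\ell\|^2+m(\ell+1)\|q_\ell\|^2\big),\label{eq:v}\\
\sum_\ell m(\ell)\|P_\ell(\gamma v)\|^2&=\sum_\ell\big(m(\ell+1)\|p_\ell\|^2+m(\ell)\|q_\ell\|^2\big).\label{eq:gv}
\end{align}
Note also that $(\Phi u)^{(s)}=\gamma u^{(s)}$ and $|\Phi u|=|u|$ pointwise.

(i) We take $v=u^{(0)}$ and $m=m_L$. The terms containing $W$ in \eqref{eq:conf-L} are the same for $u$ and $\Phi u$. So \eqref{eq:steps}, \eqref{eq:v} and \eqref{eq:gv} yield
$$
\cE_L(\Phi u)-\cE_L(u)=\sum_{\ell=0}^\infty\frac4{N+2\ell}\big(\|p_\ell\|^2-\|q_\ell\|^2\big)\le\frac4N\|p_0\|^2+\frac4{N+2}\big(\|v\|^2-\|p_0\|^2\big).
$$
Here $\|v\|=\|u\|_2$. Moreover, $p_0$ is the mean value of $v$, so $\|p_0\|=|\int u\,b_{0,1}\,dx|$. This proves (i).

(ii) We take $v=u^{(s)}$ and $m=m_s$. By \eqref{eq:steps}, we have $0<m_s(\ell)\le m_s(\ell+1)\le\frac{N+2s}{N-2s}\,m_s(\ell)$ for all $\ell$. The claim now follows from \eqref{eq:conf-s}, \eqref{eq:v} and \eqref{eq:gv}.
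\end{proof}

It remains to choose $a$, $r$ and $u$ in such a way that $\Phi u$ is an admissible trial function. For this we use the nontriviality of the Bott bundle in the following form. Recall that, for odd $n\ge3$, there is a Clifford system $\gamma_1,\dots,\gamma_n$ of size $M=2^{(n-1)/2}$ such that $\gamma_1\cdots\gamma_n$ is a nonzero multiple of the identity.

\begin{lemma}\label{lem:bott}
Let $n\ge3$ be odd, let $\gamma_1,\dots,\gamma_n$ be such a Clifford system, and let $k\in\N$. Let $A$ be a continuous map from the closed unit ball of $\R^n$ to the Hermitian operators on $\C^k\otimes\C^M$ with $A(z)=I\otimes\gamma(z)$ for $|z|=1$. Then $A(z)$ has a nontrivial kernel for some $z$ with $|z|<1$.
\end{lemma}

\begin{proof}
Suppose not. We extend $A$ by $I\otimes\gamma(z)$ for $|z|>1$ and convolve with a radial mollifier of small support. The resulting smooth map $\tilde A$ has invertible Hermitian values, and it equals $I\otimes\gamma(z)$ for $|z|\ge2$ since $\gamma$ is linear. Hence $Q:=\tilde A(\tilde A^2)^{-1/2}$ is smooth and satisfies $Q^2=I$. On $\partial B_2$ it coincides with the linear map $Q_0(z):=I\otimes\gamma(z/2)$.

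Each $\partial_jQ$ anticommutes with $Q$. Since $n$ is odd, so does every product of $n$ such derivatives, and this product is therefore traceless. Thus the $n$-form $\tr((dQ)^n)$ vanishes. Applying Stokes' theorem twice, we find that
\begin{align*}
0=\int_{B_2}\tr((dQ)^n)&=\int_{\partial B_2}\tr\big(Q(dQ)^{n-1}\big)=\int_{\partial B_2}\tr\big(Q_0(dQ_0)^{n-1}\big)\\
&=\int_{B_2}\tr((dQ_0)^n)=k\,n!\,2^{-n}|B_2|\tr(\gamma_1\cdots\gamma_n)\ne0,
\end{align*}
a contradiction.
\end{proof}

\begin{lemma}\label{lem:trial}
Let $E\subset L^2(\R^N;\C)$ be a subspace of finite dimension $k\ge1$. Then there exist a Clifford system $\gamma_1,\dots,\gamma_{N+1}$, parameters $a\in\R^N$, $r>0$ and a function $u\in E\otimes\C^M$ with $\|u\|_2=1$ such that all components of $\Phi u$ are orthogonal to $E$. Here $\Phi$ is defined as in Proposition~\ref{prop:energy}.
\end{lemma}

\begin{proof}
Let $n$ be the odd one of the numbers $N+1$ and $N+2$, and let $\gamma_1,\dots,\gamma_n$ be as in Lemma~\ref{lem:bott}. For $z\in\R^{N+1}$ we write $\gamma(z)=\sum_{i\le N+1}z_i\gamma_i$. For $|z|<1$, consider the M\"obius transformation
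$$
T_z:S^N\to S^N,\qquad T_z(\omega):=z+(1-|z|^2)\frac{\omega+z}{|\omega+z|^2},
$$
and put $T_z\equiv z$ for $|z|=1$. Let $\Pi$ be the orthogonal projection onto $E$, acting on each component, and define Hermitian operators on $E\otimes\C^M$ by
$$
A(z)u:=\Pi\big[\gamma(T_z\circ X)\,u\big]\qquad\text{for $|z|\le1$.}
$$
If $z\to z_0\in S^N$, then $T_z(\omega)\to z_0$ for all $\omega\ne-z_0$. By dominated convergence, $A$ is continuous on the closed ball, and $A(z)=I\otimes\gamma(z)$ for $|z|=1$.

We claim that $A(z)$ has a nontrivial kernel for some $z$ with $|z|<1$. If $n=N+1$, this is Lemma~\ref{lem:bott}. If $n=N+2$, we apply that lemma to
$$
\hat A(z,t):=\sqrt{1-t^2}\,A\Big(\frac z{\sqrt{1-t^2}}\Big)+t\,I\otimes\gamma_n,\qquad|z|^2+t^2\le1,
$$
where the first term is understood to be zero for $t=\pm1$. This map is continuous and has the required boundary values. Since $I\otimes\gamma_n$ anticommutes with all values of $A$, we have $\hat A^2=(1-t^2)A^2+t^2I$. So $\hat A(z,t)$ can only be singular if $t=0$ and $A(z)$ is singular, and the claim follows.

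We fix such a point $z$ and a normalized element $u$ of the kernel of $A(z)$. Choose an orthogonal matrix $R_1$ such that $R_1^{-1}T_z$ fixes the south pole. Then $X^{-1}R_1^{-1}T_zX$ is a M\"obius transformation of $\R^N\cup\{\infty\}$ which fixes $\infty$, hence a similarity. Consequently, there are $R\in O(N+1)$, $a\in\R^N$ and $r>0$ with
$$
T_z(X(x))=R\,X\Big(\frac{x-a}r\Big)\qquad\text{for $x\in\R^N$.}
$$
The lemma thus holds with the Clifford system $\sum_iR_{ij}\gamma_i$, $j=1,\dots,N+1$.
\end{proof}

We can now derive the upper bounds.

\begin{proof}[Proof of Theorem~\ref{thm:stab} and of \eqref{eq:gap}]
Let $E$ be the complex span of the first $k$ eigenfunctions, and let $\Phi$, $a$, $r$ and $u$ be given by Lemma~\ref{lem:trial}. The components of $u$ lie in $E$, so $\cE_L(u)\le\mu_k^\Omega$. The components of $\Phi u$ lie in $\cH^0(\Omega)$ and are orthogonal to $E$, and $\|\Phi u\|_2=1$. So $\cE_L(\Phi u)\ge\mu^\Omega_{k+1}$. Moreover, by the Cauchy--Schwarz inequality,
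$$
\Big|\int_{\R^N}u\,b_{a,r}\,dx\Big|^2\le\|\Pi b_{a,r}\|_2^2=1-\|b_{a,r}-\Pi b_{a,r}\|_2^2.
$$
Since $\frac4{N+2}+\frac8{N(N+2)}=\frac4N$, Proposition~\ref{prop:energy}(i) gives \eqref{eq:stab}. Finally, $b_{a,r}$ is positive everywhere, while $\Pi b_{a,r}$ vanishes outside $\Omega$. Hence the remainder in \eqref{eq:stab} is nonzero, and \eqref{eq:gap} follows.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:ratio}]
We apply Lemma~\ref{lem:trial} to the span of the first $k$ eigenfunctions of $(-\Delta)^s$ on $\Omega$. By Proposition~\ref{prop:energy}(ii),
$$
\lambda^\Omega_{k+1,s}\le\cE_s(\Phi u)\le\frac{N+2s}{N-2s}\,\cE_s(u)\le\frac{N+2s}{N-2s}\,\lambda^\Omega_{k,s}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
Suppose that $\mu_2^{\Omega_j}-\mu_1^{\Omega_j}\to\frac4N$ for bounded open convex sets $\Omega_j$, and let $\phi_j$ be real normalized first eigenfunctions. The gap is invariant under translations and dilations. By Theorem~\ref{thm:stab}, we may therefore assume, after a choice of signs, that $\phi_j\to b:=b_{0,1}$ in $L^2(\R^N)$. Since $b>0$, this implies $|B_{2R}\setminus\Omega_j|\to0$ for every $R>0$.

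If a point $x\in B_R$ does not belong to $\Omega_j$, then $\Omega_j$ misses half of the ball $B_R(x)\subset B_{2R}$ by convexity. Hence $B_R\subset\Omega_j$ for large $j$, and then $\mu_1^{\Omega_j}\le\mu_1^{B_1}-2\log R$. As $R$ is arbitrary, $\mu_1^{\Omega_j}\to-\infty$.

Now fix a nonnegative function $\eta\in C_c^\infty(B_1)\setminus\{0\}$. Then $L_\Delta\eta\in L^2(\R^N)$, and for large $j$ we have
$$
\mu_1^{\Omega_j}\langle\phi_j,\eta\rangle_2=\langle\phi_j,L_\Delta\eta\rangle_2.
$$
The right hand side is bounded, while $\langle\phi_j,\eta\rangle_2\to\langle b,\eta\rangle_2>0$. This is a contradiction.
\end{proof}

\section{Convergence of eigenvalues on perforated balls}\label{sec:holes}

This section contains the proof of Theorem~\ref{thm:holes}. We fix $D$ and $V$ as in that theorem and put $L:=\log\frac1\eps$. Let $\cQ_\eps$ be the family of cubes $\eps(j+[0,1)^N)$, $j\in\mathbb Z^N$, whose closure lies in $D$. For $Q\in\cQ_\eps$ with center $x_Q$, let $K_Q$ be the closed ball centered at $x_Q$ with
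$$
|K_Q|=\frac{V(x_Q)}{2L}\,|Q|.
$$
Its radius $r_Q$ is comparable to $\eps L^{-1/N}$, so $r_Q<\frac\eps4$ for small $\eps$. We define
$$
K_\eps:=\bigcup_{Q\in\cQ_\eps}K_Q\qquad\text{and}\qquad\Omega_\eps:=D\setminus K_\eps.
$$
Then $\Omega_\eps$ is a perforated ball, and $|K_\eps|\le C/L$. By the definition of $h_\Omega$, we have
\begin{equation}\label{eq:kappa}
h_{\Omega_\eps}=h_D+\kappa_\eps\quad\text{in $\Omega_\eps$,}\qquad\text{where}\quad\kappa_\eps(x):=c_N\int_{K_\eps}\frac{dy}{|x-y|^N}.
\end{equation}
For $x\in D$, we call a cube $Q\in\cQ_\eps$ \emph{near} if $|x-x_Q|<\sqrt N\eps$, and \emph{far} otherwise. We split $\kappa_\eps=\kappa_\eps^{\rm near}+\kappa_\eps^{\rm far}$ accordingly. Both parts are nonnegative.

\begin{lemma}\label{lem:kappa}
As $\eps\to0^+$, we have $\kappa_\eps^{\rm far}\to V$ locally uniformly in $D$ and $\int_{\Omega_\eps}\kappa_\eps^{\rm near}dx\to0$.
\end{lemma}

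\begin{proof}
Let $x$ vary in a compact subset of $D$, and let $\delta\in(0,1)$ be less than half the distance of this set to $\partial D$. If $Q$ is far and $y\in Q$, then $|y-x_Q|\le\frac12|x-x_Q|$, and hence $|x-y|^{-N}=|x-x_Q|^{-N}\big(1+O(\eps/|x-x_Q|)\big)$. It follows that
$$
\int_{K_Q}\frac{dy}{|x-y|^N}=\frac{V(x_Q)}{2L}\int_Q\Big(1+O\Big(\frac\eps{|x-y|}\Big)\Big)\frac{dy}{|x-y|^N}.
$$
The far cubes lie in $D\setminus B_{\eps/2}(x)$. For small $\eps$, they cover the annulus $\mathcal A:=B_\delta(x)\setminus B_{2\sqrt N\eps}(x)$. Therefore the error terms add up to $O(1/L)$, and the parts of the far cubes outside $\mathcal A$ contribute $O((1+|\log\delta|)/L)$. For cubes meeting $\mathcal A$ we have $|V(x_Q)-V(x)|\le\omega_V(2\delta)$, where $\omega_V$ is the modulus of continuity of $V$. Since $c_N|S^{N-1}|=2$, we also have
$$
\frac{c_N}{2L}\int_{\mathcal A}\frac{dy}{|x-y|^N}=\frac1L\log\frac\delta{2\sqrt N\eps}=1+O\Big(\frac{1+|\log\delta|}L\Big).
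$$
Altogether,
$$
|\kappa_\eps^{\rm far}(x)-V(x)|\le\omega_V(2\delta)+C\,\frac{1+|\log\delta|}L.
$$
Letting first $\eps\to0^+$ and then $\delta\to0^+$, we obtain the first claim. The second one follows from
\begin{align*}
\int_{\Omega_\eps}\kappa_\eps^{\rm near}dx&\le c_N\sum_{Q\in\cQ_\eps}\int_{K_Q}\int_{B_{\sqrt N\eps}(x_Q)\setminus K_Q}\frac{dx\,dy}{|x-y|^N}\le2\sum_{Q\in\cQ_\eps}\int_{K_Q}\log\frac{2\sqrt N\eps}{\dist(y,\partial K_Q)}\,dy\\
&\le C\sum_{Q\in\cQ_\eps}|K_Q|\Big(1+\log\frac\eps{r_Q}\Big)\le C\,\frac{\log L}L.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
It suffices to consider real-valued functions. By \eqref{eq:regional} and \eqref{eq:kappa}, every $u\in\cH^0(\Omega_\eps)$ satisfies
\begin{equation}\label{eq:three}
\cE_L(u)=\frac{c_N}2\int_{\Omega_\eps}\int_{\Omega_\eps}\frac{(u(x)-u(y))^2}{|x-y|^N}\,dxdy+\int_{\Omega_\eps}(h_D+\rho_N)u^2dx+\int_{\Omega_\eps}\kappa_\eps u^2dx.
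\end{equation}
We fix $k\in\N$ and first show that
\begin{equation}\label{eq:limsup}
\limsup_{\eps\to0^+}\mu_k^{\Omega_\eps}\le\mu_k^{D,V}.
\end{equation}
Let $F\subset C_c^\infty(D)$ be a $k$-dimensional subspace, and put $u_\eps:=u\chi_{\Omega_\eps}$ for $u\in F$. Since $\Omega_\eps$ is smooth, $u_\eps\in\cH^0(\Omega_\eps)$. The double integral in \eqref{eq:three} for $u_\eps$ is at most the double integral for $u$ over $D\times D$. Using $|K_\eps|\to0$, the local boundedness of $h_D$ and Lemma~\ref{lem:kappa}, we obtain
$$
\|u_\eps\|_2=1+o(1)\qquad\text{and}\qquad\cE_L(u_\eps)\le\cE_L(u)+\int_DVu^2dx+o(1),
$$
uniformly for $u\in F$ with $\|u\|_2=1$. Now \eqref{eq:limsup} follows from \eqref{eq:minmax} and the density of $C_c^\infty(D)$ in $\cH^0(D)$.

For the opposite inequality, we choose $\eps_j\to0^+$ with
$$
\mu_k^{\Omega_{\eps_j}}\to\mu_*:=\liminf_{\eps\to0^+}\mu_k^{\Omega_\eps}.
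$$
Let $\phi_{1,j},\dots,\phi_{k,j}$ be orthonormal eigenfunctions for the first $k$ eigenvalues on $\Omega_{\eps_j}$. By \eqref{eq:limsup}, they are bounded in $\cH^0(D)$. After passing to a subsequence, they converge in $L^2(D)$ and a.e.\ to orthonormal functions $\phi_1,\dots,\phi_k\in\cH^0(D)$. We may also assume that $\chi_{\Omega_{\eps_j}}\to1$ a.e.\ in $D$.

Let $c\in\R^k$ be a unit vector, and put $u_j:=\sum_ic_i\phi_{i,j}$ and $u:=\sum_ic_i\phi_i$. We apply Fatou's lemma to each of the three terms in \eqref{eq:three}. For the second term we use that $h_D$ is bounded from below and that $u_j\to u$ in $L^2(D)$. For the third term we use $\kappa_\eps\ge\kappa_\eps^{\rm far}$ and Lemma~\ref{lem:kappa}. Together with \eqref{eq:regional} for $D$, this gives
$$
\cE_L(u)+\int_DVu^2dx\le\liminf_{j\to\infty}\cE_L(u_j)\le\mu_*.
$$
Since $c$ was arbitrary, \eqref{eq:minmax} yields $\mu_k^{D,V}\le\mu_*$, as required.
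\end{proof}

\section{Optimality of the constants}\label{sec:optimal}

We start with the lowest gap for the potential $W$ from Section~\ref{sec:prelim}.

\begin{lemma}\label{lem:W}
We have $\displaystyle\liminf_{R\to\infty}\big(\mu_2^{B_R,W}-\mu_1^{B_R,W}\big)\ge\frac4N$.
\end{lemma}

\begin{proof}
Every two-dimensional subspace of $C_c^\infty(B_R)$ contains a function $u\ne0$ with $P_0u^{(0)}=0$. By Lemma~\ref{lem:conf} and density, it follows that $\mu_2^{B_R,W}\ge m_L(1)=m_L(0)+\frac4N$ for all $R>0$. So it suffices to show that $\limsup_{R\to\infty}\mu_1^{B_R,W}\le m_L(0)$.

For small $\delta>0$, let $\eta:S^N\to[0,1]$ be a smooth function with $|\nabla\eta|\le C/\delta$ which equals $1$ within distance $\delta$ of the south pole and vanishes beyond distance $2\delta$. Then $1-\eta=u^{(0)}$ for some $u\in C_c^\infty(\R^N)$. Since $m_L(\ell)-m_L(0)\le C\ell^{1/2}$, Lemma~\ref{lem:conf} and H\"older's inequality give
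$$
\cE_L(u)+\int_{\R^N}Wu^2dx-m_L(0)\|u\|_2^2\le C\sum_{\ell\ge1}\ell^{\frac12}\|P_\ell\eta\|^2\le C\|\eta\|^{\frac32}\|\nabla\eta\|^{\frac12}\le C\delta^{N-\frac12}.
$$
As $\delta\to0^+$, the right hand side tends to zero and $\|u\|_2^2\to|S^N|$. This proves the lemma.
\end{proof}

The lowest gap can be moved to any index by taking distant copies.

\begin{lemma}\label{lem:copies}
Let $G\subset\R^N$ be a bounded open set, let $V\in L^\infty(G)$ be real-valued, and let $k\in\N$, $s\in(0,1)$. For large $t$, let $U_t$ be the union of the sets $G+ite_1$, $i=1,\dots,k$, and let $V_t$ be given by the corresponding translate of $V$ on each of them. Then, as $t\to\infty$,
$$
\mu_k^{U_t,V_t}\to\mu_1^{G,V},\qquad\mu_{k+1}^{U_t,V_t}\to\mu_2^{G,V},\qquad\lambda^{U_t}_{k,s}\to\lambda^G_{1,s},\qquad\lambda^{U_t}_{k+1,s}\to\lambda^G_{2,s}.
$$
\end{lemma}

\begin{proof}
Using smooth cutoff functions, we see that $\cH^0(U_t)$ is the direct sum of the spaces $\cH^0(G+ite_1)$. If $u=u_1+\dots+u_k$ is the associated decomposition of a real-valued function, then \eqref{eq:integral} gives
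$$
\Big|\cE_L(u)-\sum_{i=1}^k\cE_L(u_i)\Big|\le c_N\sum_{i\ne j}\iint\frac{|u_i(x)||u_j(y)|}{|x-y|^N}\,dxdy\le Ct^{-N}\|u\|_2^2.
$$
By \eqref{eq:minmax}, the eigenvalues $\mu_j^{U_t,V_t}$ thus converge to those of the direct sum of $k$ copies of $L_\Delta+V$ on $G$. The $k$-th and $(k+1)$-th eigenvalues of this direct sum are $\mu_1^{G,V}$ and $\mu_2^{G,V}$. The same argument applies to $\cE_s$, whose kernel is a multiple of $|x-y|^{-N-2s}$.
\end{proof}

We are now ready to prove the two main theorems.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
The inequality \eqref{eq:gap} was shown in Section~\ref{sec:upper}. Let $k\in\N$ and $\delta>0$. By Lemmas~\ref{lem:W} and~\ref{lem:copies}, there are a union $U$ of $k$ open balls with disjoint closures and a function $V\in C(\overline U)$ such that
\begin{equation}\label{eq:U}
\mu_{k+1}^{U,V}-\mu_k^{U,V}>\frac4N-\delta.
\end{equation}
Let $D$ be an open ball containing $\overline U$. We extend $V$ continuously to $\overline D$ and put $V_j:=V+j\dist(\cdot,U)$ for $j\in\N$. We claim that
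\begin{equation}\label{eq:penal}
\mu_i^{D,V_j}\to\mu_i^{U,V}\qquad\text{as $j\to\infty$, for every $i\in\N$.}
\end{equation}
Indeed, by \eqref{eq:minmax}, the numbers $\mu_i^{D,V_j}$ are nondecreasing in $j$ and bounded by $\mu_i^{U,V}$. Hence the first $i$ orthonormal eigenfunctions of $L_\Delta+V_j$ on $D$ are bounded in $\cH^0(D)$, and each of them satisfies $\int_D\dist(x,U)\phi^2dx\le C/j$. Along a subsequence, they converge weakly in $\cH^0(D)$ and strongly in $L^2(D)$ to $i$ orthonormal functions in $\cH^0(U)$. By weak lower semicontinuity, every normalized function $u$ in the span of these limits satisfies
$$
\cE_L(u)+\int_UVu^2dx\le\lim_{j\to\infty}\mu_i^{D,V_j}.
$$
Together with \eqref{eq:minmax}, this proves \eqref{eq:penal}.

By \eqref{eq:U} and \eqref{eq:penal}, we can fix $j$ with $\mu_{k+1}^{D,V_j}-\mu_k^{D,V_j}>\frac4N-\delta$. Adding a constant to $V_j$ does not change this difference, so we may assume that $V_j>0$ on $\overline D$. Theorem~\ref{thm:holes} then provides a perforated ball $\Omega$ with $\mu^\Omega_{k+1}-\mu^\Omega_k>\frac4N-\delta$.
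\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
The upper bound in \eqref{eq:ratio} was shown in Section~\ref{sec:upper}, and the lower bound follows from Lemma~\ref{lem:copies}. Since $\frac{N+2s}{N-2s}=1+\frac{4s}N+O(s^2)$, the uniform expansion \eqref{eq:asymp} follows from \eqref{eq:ratio} once we know that
\begin{equation}\label{eq:last}
\liminf_{s\to0^+}\frac{\Lambda_1(s)-1}s\ge\frac4N.
\end{equation}
Given $\delta>0$, Theorem~\ref{thm:log} yields a perforated ball $\Omega$ with $\mu_2^\Omega-\mu_1^\Omega>\frac4N-\delta$. By Lemma~\ref{lem:small},
$$
\Lambda_1(s)\ge\frac{\lambda^\Omega_{2,s}}{\lambda^\Omega_{1,s}}=1+s\big(\mu_2^\Omega-\mu_1^\Omega\big)+o(s)\qquad\text{as $s\to0^+$.}
$$
Since $\delta$ was arbitrary, \eqref{eq:last} holds.
\end{proof}

\end{document}
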